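# Optimal down-conversion processes in ab-initio non-relativistic quantum electrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

A useful source of photon pairs or $N$-photon states has to convert its pump photon before coherence is lost. We determine how quickly this is possible for the Pauli-Fierz Hamiltonian in dipole approximation, without truncating the matter or photon spaces. For any passive matter system, the probability of producing a signal photon by a given time is bounded by an explicit function of the pump coupling, up to a correction that we estimate at finite coupling. Complete conversion needs a time $\sqrt2\pi/\Omega_1$ at weak coupling, where $\Omega_1$ is the diamagnetic frequency of the pump mode. We then show that the whole efficiency curve is optimal. For every $N\ge2$, rotationally symmetric quantum rings in a magnetic field approach it while turning one photon into an $N$-photon Fock state. At the end of the curve the efficiency tends to one and the Mandel parameter to $-1$.

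## I. Introduction

Photon pairs and higher Fock states are basic resources of quantum optics, and splitting one pump photon is the most direct way to make them. Nearly complete splitting has been predicted for three-level emitters [1–3] and for qubits in the ultra-strong coupling regime, with two [4,5] or three [6] output photons. These proposals use few-level models whose matrix elements are free parameters. They therefore leave open how fast real matter can convert a photon.

Welakuh *et al.* [7] studied down-conversion with the full Pauli-Fierz Hamiltonian of a GaAs quantum ring. Their simulations show that stronger coupling makes the signal larger, earlier and more non-classical. Their polarization and potential scans for the degenerate process reach a signal occupation of $0.0527$ and a Mandel parameter of $-0.0387$, with four pump photons on average. They also suggest that the ring could serve as an $N$-photon source. Even-order harmonics of the same ring were later studied in Ref. [8].

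Here we solve the underlying optimization problem analytically for a single pump photon. We bound the efficiency at every time, for all binding potentials, interactions and particle numbers. We then show that the ring of Ref. [7], in a perpendicular magnetic field, reaches this bound asymptotically for every output photon number.

Our argument builds on known ideas. Sum rules have been used to limit susceptibilities [9] and to constrain dressed photons [10,11], and we estimate virtual photons with the pull-through formula [12]. The Mandelstam-Tamm bound [13] was sharpened for perfect transfer along spin chains in Ref. [14]. The inequality derived below holds at every fidelity and assumes no chain structure. To our knowledge, the resulting matter-independent efficiency curve and its attainment are new.

## II. Description of the down-conversion process

### A. Matter in a multi-mode photonic environment

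We set $\hbar=1$ and consider $Z$ electrons coupled to finitely many modes,

$$
H=\sum_{j=1}^Z\frac{(\boldsymbol\pi_j-e\mathbf A)^2}{2m}+W(\mathbf r_1,\dots,\mathbf r_Z)+\sum_\alpha\omega_\alpha a_\alpha^\dagger a_\alpha,
\qquad
\mathbf A=\sum_\alpha\lambda_\alpha\mathbf e_\alpha\frac{a_\alpha+a_\alpha^\dagger}{\sqrt{2\omega_\alpha}}. \tag{1}
$$

The kinetic momenta $\boldsymbol\pi_j$ may contain a static magnetic field, and $W$ contains all potentials and interactions. We assume that the matter Hamiltonian is bounded below. We also assume that the lowest energy $E_G$ of $H$, which is defined by its quadratic form, is an isolated eigenvalue of finite multiplicity. Each mode has a diamagnetic frequency and a relative coupling,

$$
\Omega_\alpha=\lambda_\alpha\sqrt{Ze^2/m},\qquad \varepsilon_\alpha=\Omega_\alpha/\omega_\alpha. \tag{2}
$$

### B. Initial state and characterization of the signal

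Mode 1 is the pump. We add one photon to a normalized ground state $G$ of the coupled system,

$$
\psi=\nu^{-1}(a_1+a_1^\dagger)G,\qquad \nu=\|(a_1+a_1^\dagger)G\|. \tag{3}
$$

This is the excitation created by a short, weak current pulse. At zero coupling it is the one-photon Fock state.

Let $\mathcal S$ be any set of modes other than the pump, and let $\Pi$ project onto states with at least one photon in $\mathcal S$. We define

$$
P_{\mathcal S}(t)=\|\Pi e^{-iHt}\psi\|^2,\qquad \varepsilon_{\mathcal S}^2=\sum_{\alpha\in\mathcal S}\varepsilon_\alpha^2 .
$$

Every down-conversion into $\mathcal S$ has probability at most $P_{\mathcal S}$. Non-classicality is measured by the Mandel parameter $Q_\alpha=\mathrm{Var}(n_\alpha)/\langle n_\alpha\rangle-1\ge-1$.

### C. Parity

For inversion-symmetric matter, $H$ commutes with the product of spatial inversion and $(-1)^{\sum_\alpha n_\alpha}$. If the matter ground state $\varphi_0$ is unique, this standard symmetry gives

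$$
\langle\varphi_0;0,1,1|e^{-iHt}|\varphi_0;1,0,0\rangle=0
$$

at all times and couplings. In the field-free ring of Ref. [7], one photon can therefore become a pair only if the ring stays excited. A qubit excitation plays this role in Ref. [4]. We will instead use two *ground* states of opposite parity.

## III. Limit on the speed of down-conversion

Define

$$
F_\sigma(x)=\sigma^2(x^2-\sigma^2)\frac{(1-\cos x)^2}{x^4},\qquad
\eta(\sigma)=\begin{cases}\max_{0<x\le\pi}F_\sigma(x),&\sigma\le\pi/\sqrt2,\\[2pt] 1,&\sigma>\pi/\sqrt2.\end{cases} \tag{4}
$$

The function $\eta$ is continuous and first equals one at $\sigma=\pi/\sqrt2$. A three-level chain with couplings $J_1,J_2$ transfers population from end to end with probability $F_\sigma(x)$, where $\sigma=J_1t$ and $x=t\sqrt{J_1^2+J_2^2}$. Thus $\eta$ is what such a chain achieves when $J_2$ is optimized.

**Result 1.** *For every Hamiltonian (1) with $0<\varepsilon_1\le1$, every $\mathcal S$ and every $t>0$,*

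$$
\sqrt{P_{\mathcal S}(t)}\le\sqrt{\eta(\sigma)}+5\varepsilon_{\mathcal S},\qquad \sigma=\frac{\Omega_1t}{2-\varepsilon_1/2}. \tag{5}
$$

The matter enters only through $Ze^2/m$. Modes outside $\mathcal S$, such as a discretized bath, may couple arbitrarily strongly.

To prove Eq. (5), let $X=(H-E_G-\omega_1)t$. In App. A we derive

$$
\|X\psi\|\le\sigma,\qquad \|\Pi\psi\|\le2\varepsilon_{\mathcal S},\qquad \|\Pi X\psi\|\le(1+\sqrt2)\,\sigma\varepsilon_{\mathcal S}. \tag{6}
$$

The last estimate expresses that the pump photon has almost no direct coupling to the signal.

For $\sigma\ge\pi/\sqrt2$, Eq. (5) is trivial. For smaller $\sigma$, App. B provides real numbers $\beta_0,\beta_1$ with $\beta_0^2+\sigma^2\beta_1^2\le1$ such that

$$
\|(e^{-iX}-\beta_0+i\beta_1X)\psi\|^2\le\eta(\sigma) \tag{7}
$$

for any self-adjoint $X$ and unit vector $\psi$ with $\|X\psi\|\le\sigma$. Hence

$$
\|\Pi e^{-iX}\psi\|\le\sqrt{\eta(\sigma)}+|\beta_0|\,\|\Pi\psi\|+|\beta_1|\,\|\Pi X\psi\|
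\le\sqrt{\eta(\sigma)}+(3+\sqrt2)\varepsilon_{\mathcal S},
$$

which proves Result 1.

In the limit $\varepsilon_1,\varepsilon_{\mathcal S}\to0$, complete conversion therefore requires

$$
t\ge\sqrt2\,\pi/\Omega_1. \tag{8}
$$

## IV. Optimal down-conversion in a quantum ring: the degenerate case

### A. The ring at its ground-state crossing

We take one electron, set $e=m=1$, and place the ring of Ref. [7] in a perpendicular field with cyclotron frequency $\omega_c$. The unit of energy is $w=(\omega_0^2+\omega_c^2/4)^{1/2}$, which is held fixed whenever $\omega_c$ is tuned. Then

$$
H_{el}=\tfrac12\boldsymbol\pi^2+\tfrac12\omega_0^2r^2+V_0e^{-r^2/d^2}
=-\tfrac12\nabla^2+\tfrac12r^2+V_0e^{-r^2/d^2}-\tfrac{\omega_c}{2}L_z. \tag{9}
$$

Rotational symmetry is intact. The states $\varphi_{n,l}$ have $n$ radial nodes and energies $E_{n,l}=\mathcal E_{n,|l|}-l\omega_c/2$, where $\mathcal E_{n,|l|}$ does not depend on $\omega_c$.

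We work at $\omega_c=2\gamma$, where $\gamma=\mathcal E_{0,1}-\mathcal E_{0,0}$. This is the familiar Aharonov-Bohm crossing, studied for rings in cavities in Ref. [15]. The pump drives $\varphi_{0,0}\to\varphi_{0,-1}$, whose energy and oscillator strength are

$$
\Delta=2\gamma,\qquad f=2\Delta\,|\langle\varphi_{0,-1}|x|\varphi_{0,0}\rangle|^2 .
$$

Both radial functions are nodeless, so $f>0$. As $V_0\to0$, we have $\Delta\to2$ and the squared matrix element tends to $1/4$. Hence $f\to1$.

Fix $d>0$. Set $l_N=0$ for odd $N$ and $l_N=1$ for even $N$. Appendices C and D prove three properties.

1. For every $V_0>0$ we have $0<\gamma<1$, so that $\omega_0^2>0$. The ground space is spanned by $\varphi_{0,0}$ and $\varphi_{0,1}$.
2. For all but countably many $V_0$ and every $N\ge2$, the only states with energies $E_{0,0}+k\Delta/N$, $k=0,\dots,N$, are the ground doublet and $\varphi_{0,-1}$.
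3. For all but countably many $V_0$ and every $N\ge2$, the $N$-photon amplitude $m_N$ for $\varphi_{0,-1}\to\varphi_{0,l_N}$, defined in App. D, is non-zero.

### B. Deterministic $N$-photon generation

We use one pump mode and one signal mode, both polarized along $x$. Note that now $\Omega_\alpha=\lambda_\alpha$.

**Result 2.** *Let $V_0>0$ lie outside the countable exceptional sets, and let $N\ge2$ and $0<\sigma\le\pi/\sqrt2$. There is a constant $\mu>0$ and a tuning*

$$
\lambda_2=\lambda,\quad \lambda_1=\mu\lambda^N,\quad \omega_1=\Delta+O(\lambda^2),\quad \omega_2=\Delta/N+O(\lambda^2),\quad \omega_c=2\gamma+O(\lambda^2),
$$

*such that, as $\lambda\to0$,*

$$
|\langle\varphi_{0,l_N};0,N|e^{-iHt}\psi\rangle|^2=\eta(\sigma)+O(\lambda)
\qquad\text{at }t=\frac{2\sigma}{\sqrt f\,\Omega_1}. \tag{10}
$$

*For $\sigma=\pi/\sqrt2$ this probability is $1-O(\lambda^2)$. In that case $\langle n_2\rangle=N+O(\lambda^2)$ and $Q_2=-1+O(\lambda^2)$.*

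Since $f$ can be arbitrarily close to one, Eq. (10) shows that $\eta$ cannot be lowered at any point in Eq. (5). In particular, the constant in Eq. (8) is optimal, and it is the same for all $N$.

For the proof, let $H_0$ be the uncoupled Hamiltonian at exact resonance. It is a positive-definite oscillator plus a bounded potential. It therefore has compact resolvent, and all coupling and detuning terms are $H_0$-bounded. Analytic perturbation theory [16] thus applies to the untruncated $H$.

*Initial state.* Put $\omega_c=2\gamma-D\lambda^2$. This raises $\varphi_{0,1}$ above $\varphi_{0,0}$ by $D\lambda^2/2$. The second-order radiative shifts do not depend on $D$. For large fixed $D$ and small $\lambda$, the ground state is therefore unique and has even parity. It follows that $\psi$ has odd parity and equals $|\varphi_{0,0};1,0\rangle+O(\lambda)$.

*Effective Hamiltonian.* By property 2, the odd-parity eigenspace of $H_0$ at energy $E_{0,0}+\Delta$ is spanned by

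$$
|1\rangle=|\varphi_{0,0};1,0\rangle,\qquad |2\rangle=|\varphi_{0,-1};0,0\rangle,\qquad |3\rangle=|\varphi_{0,l_N};0,N\rangle.
$$

Let $P_0$ be its projector and $P$ the corresponding perturbed spectral projector. The isometry $U=PP_0(P_0PP_0)^{-1/2}$ gives an exact Hermitian $3\times3$ matrix $h=U^\dagger HU$, analytic in $\lambda$ and in the two detunings. Its diagonal entries are the bare energies plus $O(\lambda^2)$. By the implicit function theorem, detunings of order $\lambda^2$ make them exactly equal.

Each Taylor coefficient of $h$ is a sum of products of perturbations, $P_0$ and reduced resolvents of $H_0$. Only the perturbations change photon numbers. A unit change of $n_2$ costs a factor $\lambda$, and a unit change of $n_1$ costs $\lambda^N$. Hence $h_{13}=O(\lambda^{2N})$, and $h_{12}$ starts with the single-step matrix element.

At order $\lambda^N$, only paths on which $n_2$ increases strictly contribute to $h_{32}$. They do not meet the range of $P_0$ in between, and their sum defines $m_N$. After a choice of phases and a shift of the energy zero,

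$$
h=\lambda^N\begin{pmatrix}0&J_1&0\\J_1&0&J_2\\0&J_2&0\end{pmatrix}+O(\lambda^{N+1}),
\qquad J_1=\frac{\mu\sqrt f}{2},\qquad J_2=\frac{\sqrt{N!}\,|m_N|}{(2\Delta/N)^{N/2}}. \tag{11}
$$

*Time evolution.* By property 3, $J_2>0$. Let $x_\sigma>\sigma$ maximize Eq. (4), and choose $\mu$ so that $J_2/J_1=\sqrt{x_\sigma^2-\sigma^2}/\sigma$. At the time in Eq. (10) we have $\lambda^NJ_1t=\sigma$, and the remainder in Eq. (11) changes the state by $O(\lambda)$. The chain transfers with probability $F_\sigma(x_\sigma)=\eta(\sigma)$, which proves Eq. (10).

*Photon statistics.* Equation (6) gives $\|(H-E_G-\omega_1)\psi\|=O(\lambda^N)$. The rest of the odd spectrum stays a fixed distance from $E_G+\omega_1$. Thus $(1-P)\psi$ is $O(\lambda^N)$ in the graph norm of $H$, and it remains so under time evolution. Moreover, $U=P_0+O(\lambda)$ in that norm.

For $\sigma=\pi/\sqrt2$, the final state is therefore $e^{i\theta}|3\rangle+O(\lambda)$ in a norm that controls $n_2$. The loss of probability and the first two moments of $n_2-N$ are quadratic in this error. This completes the proof.

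## V. The non-degenerate case with comparable couplings

Result 2 requires $\lambda_1\ll\lambda_2$. For pairs, a cascade like that of Ref. [7] removes this requirement. We take three $x$-polarized modes and the states

$$
|1\rangle=|\varphi_{0,1};1,0,0\rangle,\quad |2\rangle=|\varphi_{1,0};0,0,0\rangle,\quad
|3\rangle=|\varphi_{0,-1};0,1,0\rangle,\quad |4\rangle=|\varphi_{0,0};0,1,1\rangle .
$$

They are degenerate for $\omega_2=E_{1,0}-E_{0,-1}$, $\omega_3=\Delta$ and $\omega_1=\omega_2+\omega_3$. Let $f'$ be the oscillator strength of $\varphi_{0,1}\to\varphi_{1,0}$. As $V_0\to0$, all three dipole elements tend to $1/2$ in modulus, so $f'\to1$.

**Result 3.** *Fix a sufficiently small $V_0>0$. For suitable fixed ratios $\lambda_\alpha/\lambda$, the pair state $|4\rangle$ is reached with probability $1-O(\lambda^2)$ at $t=\sqrt3\pi/(\sqrt{f'}\,\Omega_1)$. For any $\delta>0$ and $0<\sigma\le\pi/\sqrt2$, other fixed ratios and detunings of order $\lambda$ give a probability above $\eta(\sigma)-\delta$ at $t=2\sigma/(\sqrt{f'}\,\Omega_1)$, once $\lambda$ is small enough.*

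As before, we select the ground state, now $\varphi_{0,1}$, by setting $\omega_c=2\gamma+D\lambda^2$. On times of order $1/\lambda$, first-order degenerate perturbation theory describes the state up to $O(\lambda)$.

We must check that no further state couples resonantly to the four above. Each step changes $l$ by $\pm1$ and one photon number by one. Apart from energies below the ground state, this leaves the following possibilities.

| From | Required $l$ | Required ring energy |
|---|---|---|
| state 1 | $0,\,2$ | $E_{1,0}$ |
| state 2 | $\pm1$ | $E_{0,0},\ E_{0,-1},\ E_{0,0}+\omega_2$ |
| state 3 | $0,\,-2$ | $E_{0,0},\ E_{1,0},\ E_{0,-1}-\omega_2$ |
| state 4 | $\pm1$ | $E_{0,-1},\ E_{0,0}+\omega_2$ |

For small $V_0$, App. C gives $0<\omega_2=O(V_0)$, $E_{1,1}\ne E_{0,-1}$ and $E_{1,2}\ne E_{1,0}$. All other levels in these sectors are either in the ground doublet or a finite distance away. Only the intended transitions remain.

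The first-order Hamiltonian is thus a four-site chain. Its three couplings and three energy differences can be chosen freely, and its first coupling is $J_1=\sqrt{f'}\,\Omega_1/2$. Equal energies and couplings in the ratio $\sqrt3:2:\sqrt3$ give a spin-$3/2$ rotation [17]. This transfers perfectly at $t=\sqrt3\pi/(2J_1)$ and proves the first claim.

For the second claim, choose

$$
h=J_1(|1\rangle\langle2|+\text{h.c.})-J_2(|2\rangle\langle4|+\text{h.c.})+|v\rangle\langle v|,
\qquad |v\rangle=\sqrt R\,|3\rangle+\sqrt{J_2}\,(|2\rangle+|4\rangle).
$$

The $2$–$4$ element cancels, so this is an admissible chain. As $R/J_2\to\infty$, one eigenvalue diverges with eigenvector tending to $|3\rangle$. The evolution of $|1\rangle$ then converges to that of the three-level chain $1$–$2$–$4$. Choosing the optimal $J_2/J_1$ and a large fixed $R/J_2$ proves the claim.

## VI. Comparison to earlier results

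The non-degenerate simulations of Ref. [7] at $\lambda=0.014$ have $\Omega_1\approx0.158$ meV. Every pair contains a photon in mode 3, so we may take $\mathcal S=\{3\}$. Then $\varepsilon_1$ and $\varepsilon_{\mathcal S}$ are below $0.007$, and the additive correction in Eq. (5) is below $0.035$. The time in Eq. (8) is about $18$ ps. No choice of one-electron potential can substantially shorten it.

The radial Hamiltonian in Eq. (9) is that of Ref. [7], so its tabulated data can be reused. For $w=10$ meV, $d=10$ nm and $V_0=200$ meV, they give $\gamma=1.413$ meV and a dipole element of $1.087$ effective Bohr radii. The crossing then lies near $1.6$ T, with $f\approx0.59$. For rings near these parameters, the complete conversion of Result 2 takes about $1.3$ times the universal minimum.

The virtual-transition schemes of Refs. [4,6] couple the initial and final states through a matrix element of order $N+1$ in the couplings. In Eq. (11) the pump transition is resonant, so the rate is of first order in $\lambda_1$. Result 1 shows that no passive system described by Eq. (1) can improve on this as $\varepsilon_1,\varepsilon_{\mathcal S}\to0$.

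## VII. Summary and Outlook

At weak coupling, the best single-photon down-conversion efficiency available to passive matter at time $t$ is $\eta(\Omega_1t/2)$. Rotationally symmetric rings approach it for every output photon number. This establishes the $N$-photon source suggested in Ref. [7], once a magnetic field removes the parity obstruction for even $N$. Efficiency and non-classicality can both reach their ideal values, and the pump coupling sets the time this takes.

Result 1 holds at finite coupling, but it is informative only when $\varepsilon_{\mathcal S}$ is small. Results 2 and 3 are asymptotic statements about lossless cavities. We have not estimated their error constants, nor decided whether a particular $V_0$ is exceptional. The optimum for many pump photons, for time-dependent control and for propagating output fields remains open.

## Appendix A: Virtual photons in the coupled ground state

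Let

$$
K=H-E_G\ge0,\quad \kappa=\frac{Ze^2}{m},\quad c_\alpha=\frac{\lambda_\alpha}{\sqrt{2\omega_\alpha}},\quad
I_\alpha=\frac em\sum_j\mathbf e_\alpha\cdot(\boldsymbol\pi_j-e\mathbf A).
$$

Phase-space displacements of the modes generate an analytic family of forms. By the Combes-Thomas argument [18], polynomials in the photon operators therefore map $G$ into the form domain. This justifies the commutator identities below.

The unitary $\exp(ike\sum_j\mathbf e_\alpha\cdot\mathbf r_j)$ transforms $K$ into $K+kI_\alpha+\kappa k^2/2$, which is consequently non-negative. Taking $k=\pm\sqrt{2s/\kappa}$ gives, for all $s>0$,

$$
\|(K+s)^{-1/2}I_\alpha(K+s)^{-1/2}\|\le\sqrt{\kappa/2s},\qquad
\|(K+s)^{-1/2}I_\alpha G\|\le\sqrt{\kappa/2}. \tag{A1}
$$

The second inequality follows by applying the first to $G$. It is a form of the Thomas-Reiche-Kuhn sum rule.

The commutators are $[a_\alpha,K]=\omega_\alpha a_\alpha-c_\alpha I_\alpha$ and $[a_\alpha,I_\beta]=-\kappa c_\alpha\,\mathbf e_\alpha\cdot\mathbf e_\beta$. Hence $(K+\omega_\alpha)a_\alpha G=c_\alpha I_\alpha G$, and

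$$
\|(K+\omega_\alpha)^{1/2}a_\alpha G\|\le c_\alpha\sqrt{\kappa/2},\qquad \|a_\alpha G\|\le\varepsilon_\alpha/4. \tag{A2}
$$

For the second bound we let $s\to0$ in Eq. (A1) and use $\sqrt E/(E+\omega)\le1/(2\sqrt\omega)$.

Commuting once more, with $s=\omega_1+\omega_\alpha$, we find

$$
(K+s)a_\alpha a_1G=c_\alpha I_\alpha a_1G+c_1I_1a_\alpha G-\kappa c_1c_\alpha(\mathbf e_1\cdot\mathbf e_\alpha)G .
$$

We apply Eq. (A1) with shift $\omega_1$ to the first term and with shift $\omega_\alpha$ to the second. Together with Eq. (A2), this yields

$$
\|a_\alpha a_1G\|\le\kappa c_1c_\alpha\left[\frac1{2\sqrt{s\omega_1}}+\frac1{2\sqrt{s\omega_\alpha}}+\frac1s\right]
\le\frac{1+\sqrt2}{4}\,\varepsilon_1\varepsilon_\alpha. \tag{A3}
$$

Next, $[K,a_1+a_1^\dagger]=\omega_1(a_1^\dagger-a_1)$ implies

$$
X\psi=-\frac{2\omega_1t}{\nu}\,a_1G,\qquad \nu\ge\|a_1^\dagger G\|-\|a_1G\|\ge1-\varepsilon_1/4 .
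$$

With Eq. (A2) this gives $\|X\psi\|\le\sigma$. Since $\Pi\le\sum_{\alpha\in\mathcal S}a_\alpha^\dagger a_\alpha$, Eq. (A3) gives the bound on $\|\Pi X\psi\|$.

Finally, for $\alpha\neq1$ we have $\nu\|a_\alpha\psi\|\le\|a_\alpha G\|+2\|a_\alpha a_1G\|$. For $\varepsilon_1\le1$ it follows that $\|\Pi\psi\|\le\frac{3+2\sqrt2}{3}\varepsilon_{\mathcal S}\le2\varepsilon_{\mathcal S}$. This proves Eq. (6).

## Appendix B: The optimal efficiency curve

Let $0<\sigma<\pi/\sqrt2$, $C(x)=(1-\cos x)/x^2$ and $S(x)=\sin x/x$. The identity $2C-S^2=x^2C^2$ gives

$$
F_\sigma=1-(1-\sigma^2C)^2-\sigma^2S^2 .
$$

We have $F_\sigma\le0$ on $(0,\sigma]$, $F_\sigma(\pi)>0$ and $F_\sigma'(\pi)<0$. A maximizer $x_\sigma$ therefore lies in $(\sigma,\pi)$. Set

$$
\beta_0=1-\sigma^2C(x_\sigma),\qquad \beta_1=S(x_\sigma)>0 .
$$

Then $\eta=1-\beta_0^2-\sigma^2\beta_1^2$ lies strictly between zero and one. Stationarity gives $\beta_0/\beta_1=\Gamma(x_\sigma)$, where $\Gamma=S'/C'$. With $y=x/2$,

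$$
\Gamma=y\cot y+\frac{y^2}{1-y\cot y},\qquad \frac{1-y\cot y}{y^2}=\sum_{n\ge1}\frac{2}{n^2\pi^2-y^2}.
$$

Thus $\Gamma$ decreases strictly on $0<x<2\pi$, with $\Gamma(0)=4$ and $\Gamma(\pi)=\pi^2/4$.

Consider $k(x)=\Gamma(x_\sigma)C(x)-S(x)$. Its derivative is $C'(x)[\Gamma(x_\sigma)-\Gamma(x)]$, and $C'<0$ on $(0,2\pi)$. On that interval $k$ is therefore maximal at $x_\sigma$. For $x\ge2\pi$ we have $k\le8/x^2+1/x<1/2<k(\pi)$. Since $k$ is even, $k(x_\sigma)>0$ is its global maximum.

For every real $x$ we now obtain

$$
|e^{-ix}-\beta_0+i\beta_1x|^2=(1-\beta_0)^2+x^2[2\beta_1k(x)+\beta_1^2]
\le(1-\beta_0)^2+x^2[2\beta_1k(x_\sigma)+\beta_1^2].
$$

We integrate against the spectral measure of $X$ in $\psi$, whose second moment is at most $\sigma^2$. The result is at most

$$
(1-\beta_0)^2+2\beta_0(1-\beta_0)-\sigma^2\beta_1^2=\eta(\sigma),
$$

which is Eq. (7).

## Appendix C: Spectrum of the quantum ring

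### 1. Ground-state doublet

We use comparison arguments of the type developed for level ordering in Ref. [19]. Let $s=r^2$ and $\mathcal U(s)=s/2+V_0e^{-s/d^2}$. This function is strictly convex, with $\mathcal U'<1/2$. Write the positive radial functions for $l=0,1$ as $R_0=\chi_0(s)$ and $R_1=r\chi_1(s)$. They and their derivatives decay like $e^{-s/2}$ up to powers. The first satisfies $2(s\chi_0')'=(\mathcal U-\mathcal E_{0,0})\chi_0$.

Put $y=-\chi_0'/\chi_0$, fix $s_0>0$ and let $c=y(s_0)$. The function $\mathcal W=se^{-cs}\chi_0\,(c-y)$ obeys

$$
\mathcal W'=e^{-cs}\chi_0\,\mathcal D,\qquad \mathcal D=\tfrac12(\mathcal U-\mathcal E_{0,0})+c-c^2s .
$$

Since $\mathcal W(0)=\mathcal W(s_0)=0$, the strictly convex function $\mathcal D$ has a zero in $(0,s_0)$. If $c>-1/2$, then $\mathcal W(\infty)=0$, so $\mathcal D$ has a second zero beyond $s_0$ and $\mathcal D(s_0)<0$. If $|c|\ge1/2$, then $\mathcal D$ is strictly decreasing. This again gives $\mathcal D(s_0)<0$, and it rules out $c\ge1/2$. Hence $y'>0$ and $y<1/2$ for all $s>0$.

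The centrifugal term gives $\gamma>0$. With $g=R_1/R_0$, the radial equations imply

$$
\frac{d}{dr}\big[rR_0^2g'\big]=rR_0R_1\,(r^{-2}-2\gamma),\qquad
\frac{d}{ds}\big[s^2\chi_0^2(\chi_1/\chi_0)'\big]=s\chi_0\chi_1\,(y-\gamma/2).
$$

Both square brackets vanish at zero and infinity, and each right-hand side changes sign exactly once. The first bracket is therefore positive and the second negative, which means $0<g'/g<1/r$. The sign change of $y-\gamma/2$ also gives $\gamma<1$.

Let $H_l$ be the radial operator whose eigenvalues are $\mathcal E_{n,l}$. For $l\ge2$,

$$
(H_l-\mathcal E_{0,0}-l\gamma)R_0g^l=\tfrac12l(l-1)\big[r^{-2}-(g'/g)^2\big]R_0g^l>0 .
$$

Taking the scalar product with the positive ground state of $H_l$ gives $\mathcal E_{0,l}-\mathcal E_{0,0}>l\gamma$. States with $l<0$ or $n>0$ lie higher still. This proves property 1.

### 2. Absence of accidental resonances

The levels in each angular-momentum sector are simple, and hence real analytic in $V_0\ge0$ [16]. Let $\rho=d^2/(1+d^2)$. First-order perturbation theory gives $\gamma=1-V_0\rho(1-\rho)+O(V_0^2)$. Along the crossing, for $l\ge0$,

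$$
\begin{aligned}
E_{0,-1}&=3+V_0\rho(2\rho-1)+O(V_0^2),\\
E_{1,l}&=3+V_0\rho\big[\rho^{l+2}+l(1-\rho)+(l+1)\rho^l(1-\rho)^2\big]+O(V_0^2).
\end{aligned}
$$

Bernoulli's inequality gives $\rho^{l+2}+l(1-\rho)\ge2\rho-1$. Each $E_{1,l}-E_{0,-1}$ therefore has strictly positive slope at $V_0=0$. The slope of $E_{1,2}-E_{1,0}$ is $\rho(1-\rho)(1+\rho+2\rho^2-4\rho^3)>0$. These are the facts used in Sec. V.

At $V_0=0$, the differences $E_{n,l}-E_{0,0}=2n+|l|-l$ are even integers, and $\Delta=2$. The analytic function $E_{n,l}-E_{0,0}-k\Delta/N$ can thus vanish identically only for $k=0$ or $k=N$. Property 1 settles the first case and the slopes above settle the second. Every unwanted resonance is confined to a discrete set of $V_0$. There are countably many such conditions, which proves property 2.

## Appendix D: The $N$-photon amplitude

Let $\omega=\Delta/N$, $u_{-1}=0$ and $u_0=\varphi_{0,-1}$. The paths with increasing photon number are summed by

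$$
(E_{0,-1}-k\omega-H_{el})u_k=-\pi_xu_{k-1}+\tfrac12u_{k-2}\quad(1\le k<N),\qquad
m_N=\langle\varphi_{0,l_N}|-\pi_xu_{N-1}+\tfrac12u_{N-2}\rangle. \tag{D1}
$$

Only finitely many angular momenta occur, and in each of these sectors the resolvents exist at $V_0=0$. By the analytic Fredholm theorem, $m_N$ is meromorphic in a neighborhood of the half-line $V_0\ge0$ and regular at zero. It suffices to show that its slope at zero does not vanish.

We do this with a Kramers-Henneberger transformation [20], applied to formal power series. With $u(\zeta)=\sum_k\zeta^ku_k$, Eq. (D1) states that

$$
\big(H_{el}+\omega\zeta\partial_\zeta-\zeta\pi_x+\tfrac12\zeta^2-E_{0,-1}\big)u=\zeta^Nv_N+O(\zeta^{N+1}),
\qquad m_N=\langle\varphi_{0,l_N}|v_N\rangle .
$$

A similarity transformation of the form $1+O(\zeta)$ leaves $v_N$ unchanged. A change of $u_N$ leaves $m_N$ unchanged, because $E_{0,-1}-N\omega=E_{0,l_N}$.

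Write $H_{el}=H_q+V$, where $V=V_0e^{-r^2/d^2}$. On operators linear in $\mathbf r$ and $\mathbf p$, the commutator with $H_q$ has eigenvalues $\pm(1\pm\gamma)$. For small $V_0$ these stay away from $-\omega\approx-2/N$. Hence $[H_q,T]+\omega T=\pi_x$ has a linear solution $T$ that is analytic in $V_0$.

Conjugation by $e^{\zeta T}$ removes the term $-\zeta\pi_x$. A scalar factor $e^{\mathrm{const}\cdot\zeta^2}$ removes the remaining multiple of $\zeta^2$. The transformed operator is

$$
H_{el}+\omega\zeta\partial_\zeta-E_{0,-1}+\sum_{k\ge1}\frac{\zeta^k}{k!}(\boldsymbol\xi\cdot\nabla)^kV,\qquad \boldsymbol\xi=[\mathbf r,T].
$$

The transformed $u_k$ are $O(V_0)$ for $1\le k<N$. Therefore

$$
m_N=\frac1{N!}\langle\varphi_{0,l_N}|(\boldsymbol\xi\cdot\nabla)^NV|\varphi_{0,-1}\rangle+O(V_0^2).
$$

At $V_0=0$ we have $H_q=\boldsymbol\pi^2/2$. With $\pi_\pm=\pi_x\pm i\pi_y$, this gives $[H_q,\pi_\pm]=\mp2\pi_\pm$ and $T=\frac12[\pi_+/(\omega-2)+\pi_-/(\omega+2)]$. In terms of $z=x+iy$,

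$$
\boldsymbol\xi\cdot\nabla=\xi_+\partial_z+\xi_-\partial_{\bar z},\qquad \xi_\pm=\frac{i}{2/N\pm2}.
$$

The product of the two wave functions is $\bar z^Le^{-r^2}/\pi$, with $L=l_N+1$. The angular integral selects the single term $\partial_z^j\partial_{\bar z}^k$ with $j=(N-L)/2$ and $k=(N+L)/2$. We write $\bar z^Le^{-r^2}=(-\partial_z)^Le^{-r^2}$ and integrate by parts. A Fourier transform evaluates the remaining integral,

$$
\frac1\pi\int e^{-r^2}\Big(\frac{\nabla^2}{4}\Big)^ke^{-r^2/d^2}\,d^2r=\frac{(-1)^kk!\,d^2}{(1+d^2)^{k+1}} .
$$

We conclude that

$$
m_N=V_0\,\frac{(-1)^k\,\xi_+^{\,j}\,\xi_-^{\,k}\,d^2}{j!\,(1+d^2)^{k+1}}+O(V_0^2).
$$

The coefficient is non-zero for every $N\ge2$. The zeros of each $m_N$ are therefore isolated, which proves property 3.
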